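\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\F{\mathbb{F}}
\def\VC{\mathrm{VC}}\def\Err{\mathrm{Err}}\def\e{\epsilon}
\def\codim{\operatorname{codim}}
\def\calP{\mathcal{P}}\def\calI{\mathcal{I}}\def\calA{\mathcal{A}}\def\calW{\mathcal{W}}

\begin{document}
\title[Localized packing with polylogarithmic codimension]{Localized packing with polynomially many translates and polylogarithmic codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be odd and let $A\subseteq\F_p^n$ have bounded $\VC_2$-dimension. We find a list of $\e^{-O(1)}$ translates of $A$ such that every translate $A-x$ is $\e$-close to a member of the list on most cosets of a single subgroup $H_x$ of codimension $\log^{O(1)}(1/\e)$. This improves the codimension in the localized packing lemma of Terry and Wolf exponentially, and proves their conjecture up to the exponent of the logarithm. We show that this exponent cannot be less than $2$, and attain $2$ with $\exp(\e^{-O(1)})$ translates. We also prove that $A$ is $\e$-close to a set defined by $\e^{-O(1)}$ linear forms and $O(\log(1/\e))$ quadratic forms.
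\end{abstract}
\maketitle

\section{Introduction}

Alon, Fox and Zhao \cite{AFZ} observed that, by Haussler's packing lemma, the translates of a set of bounded $\VC$-dimension fall into polynomially many clusters of small diameter. This fails for sets of bounded $\VC_2$-dimension, as the quadric $\{x\in\F_p^n:x\cdot x=0\}$ shows. Terry and Wolf \cite{TW} found a substitute in which translates are compared one coset at a time. Throughout, $p$ is an odd prime and $G=\F_p^n$.

\begin{definition}[Localized packing]
A set $A\subseteq G$ has an \emph{$(\e,R,D)$-packing} if there are $r\leq R$ and $g_1,\dots,g_r\in G$ with the following property. For every $x\in G$ there is a subgroup $H_x$ of codimension at most $D$ such that, for at least a proportion $1-\e$ of its cosets $C$, some $i$ satisfies $|((A-x)\Delta(A-g_i))\cap C|<\e|C|$.
\end{definition}

Suppose that $\VC_2(A)<k$. The main theorem of \cite{TW} (Theorem 1.3 there) gives $R,D\leq\e^{-O_{k,p}(1)}$, in a weaker form where the cosets used for one $x$ may belong to different subgroups. Their Theorem 1.4 gives a single subgroup and $D=O_{k,p}(\log^2(1/\e))$, but $R$ is a fourfold exponential. They ask for a polynomial $R$ together with a sub-polynomial $D$, and their Conjecture 1.5 proposes $R\leq\e^{-O_{k,p}(1)}$ and $D\leq\log_p^2(O_{k,p}(\e^{-1}))$. Our main result is the following.

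\begin{theorem}[Polynomially many translates, polylogarithmic codimension]\label{thm:main}
There is an absolute constant $C$ such that for $0<\e<1/2$, every $A\subseteq G$ with $\VC_2(A)<k$ has an $(\e,R,D)$-packing with
\[R\leq\e^{-O_{k,p}(1)}\quad\text{and}\quad D=O_{k,p}(\log^C(1/\e)).\]
\end{theorem}

For the conjectured order of codimension, we remove three of the four exponentials from the bound on $R$.

\begin{theorem}[Localized packing with optimal codimension]\label{thm:two}
Under the same hypotheses, $A$ has an $(\e,R,D)$-packing with $R\leq\exp(\e^{-O_{k,p}(1)})$ and $D=O_{k,p}(\log^2(1/\e))$.
\end{theorem}

This order of magnitude for $D$ is necessary, however large $R$ is allowed to be.

\begin{theorem}[Lower bound on the codimension]\label{thm:lower}
Suppose that $m=1$ and $k\geq2$, or that $m\geq1$ and $2m\log_2(k+1)<k$. For all small $\e$ and all $n$ large in terms of $\e$, there is $A\subseteq G$ with $\VC_2(A)<k$ such that every $(\e,R,D)$-packing with $R<|G|$ has $D\geq(m\lfloor\log_p(1/2\e)\rfloor-1)^2$.
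\end{theorem}

Taking $m=2$ shows that the conjecture as printed, which has leading constant $1$, is false for $k\geq17$. Its natural reading is $R\leq\e^{-O_{k,p}(1)}$ and $D=O_{k,p}(\log^2(1/\e))$. We do not prove that statement: Theorem \ref{thm:main} misses it by the exponent of the logarithm, which we have not tried to optimize.

The argument also improves the structure theorem for these sets \cite{TW1}. The number of quadratic forms there was made logarithmic in \cite{TW2}. For the number of linear forms, Sheats and Terry \cite{ST} obtained a triple exponential bound when the rank function is linear.

\begin{theorem}[Polynomial linear complexity]\label{thm:linear}
Let $c\geq1$, $0<\e<1/2$ and $\VC_2(A)<k$. Then $|A\Delta A^*|\leq\e|G|$ for a set $A^*$ defined by $\ell\leq\e^{-O_{c,k,p}(1)}$ linear forms and $q=O_{k,p}(\log(1/\e))$ quadratic forms, the latter having rank at least $c(\ell+q)$.
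\end{theorem}

The proof has two halves. The first produces a subspace on each coset of which $A$ is nearly a function of a few fixed quadratic forms and a few linear forms depending on the coset. It uses boosting \cite{FS}, much as in the study of partial concept classes \cite{AHHM}, together with almost-periodicity \cite{CS,Sa} and sifting \cite{KM}. The second shows that, after a further refinement, only polynomially many such functions occur up to translation. It relies on the polynomial Freiman--Ruzsa theorem \cite{GGMT} and a recent covering theorem of Green and Peluse \cite{GP}.

Section \ref{sec:prelim} collects the tools, and Section \ref{sec:local} carries out the first half. Sections \ref{sec:model} to \ref{sec:types} carry out the second. The packing theorems are deduced in Section \ref{sec:pack}, and Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}. The appendix contains the proofs of four auxiliary lemmas.

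\section{Preliminaries}\label{sec:prelim}

Implied constants may depend on $k$ and $p$, and error parameters are assumed small in terms of these. A quantity is \emph{polylogarithmic} in $1/\delta$ if it is $O(\log^C(1/\delta))$ with $C$ absolute. A \emph{density} is a non-negative function of mean $1$, and $\mu_S$ is the density of the uniform distribution on $S$. Convolutions, Fourier transforms and $L^m$ norms are defined using averages, and $e(t)=e^{2\pi it/p}$.

\subsection{$\VC_2$-dimension}
We have $\VC_2(A)\geq k$ if there are $x_i,y_j,z_S\in G$, for $i,j\in[k]$ and $S\subseteq[k]^2$, with $x_i+y_j+z_S\in A$ exactly when $(i,j)\in S$. Until Section \ref{sec:lower} we assume $\VC_2(A)<k$, and $f$ is the function equal to $1$ on $A$ and $-1$ elsewhere.

We use the Sauer--Shelah lemma freely. We also use the K\H{o}v\'ari--S\'os--Tur\'an theorem: a subset of $[K]^2$ containing no $k\times k$ grid has size $o(K^2)$. Together they show that for fixed $y_j,z_l$, the number of matrices $(f(s+y_j+z_l))_{j,l\leq K}$ with $s\in G$ is $2^{o(K^2)}$ (compare \cite{CPT}).

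\subsection{Quadratic forms}
For a tuple $Q$ of $d$ quadratic forms, put $\beta(x,y)=Q(x+y)-Q(x)-Q(y)$. The \emph{rank} of $Q$ on a subspace $H$, or on a coset of $H$, is the least rank of a non-trivial combination $\lambda\cdot Q$ restricted to $H$. It is infinite if $d=0$, and it drops by at most $2c$ on a subspace of codimension $c$.

Suppose the rank is at least $\rho$, let $\lambda\neq0$, and let $x,y$ range over cosets of $H$. Then $|\E\, e(\lambda\cdot Q(x))|$ and $|\E\, g(x)g'(y)e(\lambda\cdot\beta(x,y))|$ are at most $p^{-\rho/2}$ for $1$-bounded $g,g'$. In particular, $Q(x)$ takes each value with probability $p^{-d}\pm p^{-\rho/2}$.

\begin{lemma}[Regularization]\label{lem:reg}
Let $Q$ have rank at least $(2r+1)(\rho+2r)$ on $H$, and let $R$ be a tuple of at most $r$ forms. There are $H'\leqslant H$ of codimension at most $r(\rho+2r)$, a subtuple $R'$ of $R$ and a linear map $T$ such that $(Q,R')$ has rank at least $\rho+2r$ on $H'$ and $N=R-T(Q,R')$ vanishes on $H'$. Hence each coset of $H$ splits into cosets of relative codimension at most $r(\rho+2r+1)$, on each of which $N$ is constant and $(Q,R')$ has rank at least $\rho$.
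\end{lemma}
\begin{proof}
While some non-trivial combination has rank less than $\rho+2r$ on the current subspace, pass to its radical and delete a form of $R$ occurring in it. There is such a form because $Q$ keeps rank at least $\rho+2r$. For the last assertion, $N$ is affine on each coset of $H'$, so we split these cosets by its value.
\end{proof}

\subsection{Tools from additive combinatorics}
We quote two theorems.

\begin{theorem}[Gowers, Green, Manners and Tao \cite{GGMT}]\label{thm:pfr}
Let $0<\theta\leq1/2$.
\begin{enumerate}
\item If $g$ is $1$-bounded and $\|g\|_{U^3}\geq\theta$, then $|\E\, g\,e(-P)|\geq\theta^{O(1)}$ for some quadratic polynomial $P$.
\item If a partial function from a finite $\F_p$-space $X$ to another respects at least $\theta|X|^3$ additive quadruples, then it agrees with an affine map at $\theta^{O(1)}|X|$ points or more.
\end{enumerate}
\end{theorem}

Part (2) is a standard form of their theorem; it follows from \cite[Proposition 1.4(1)]{GP} by fixing one point of the quadruple. By Cauchy--Schwarz, its conclusion holds for each of three partial functions such that $f_1(x)+f_2(z)=f_3(x+z)$ for a proportion $\theta$ of pairs $(x,z)$.

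\begin{theorem}[{Green and Peluse \cite[Proposition 3.2]{GP}}]\label{thm:gp}
For every set $\Pi$ of at most $N$ vectors over $\F_p$, there are $N^{O(1)}$ subspaces of dimension $O(\log N)$ such that every subspace contained in $\Pi$ lies in one of them.
\end{theorem}

The next three lemmas adapt arguments from \cite{CS,Sa}, \cite{KM} and \cite{GT} respectively. They are proved in the appendix.

\begin{lemma}[Almost-periodicity]\label{lem:ap}
Let $\lambda\geq2$, let $\nu\leq e^\lambda$ be a density and let $g:G\to[-1,1]$. There is $H$ of codimension $O((\lambda/\eta)^C)$ such that $\E\,\nu'|g*\nu-g*\nu*\mu_H|\leq\eta$ for every density $\nu'\leq e^\lambda$.
\end{lemma}

\begin{lemma}[Sifting]\label{lem:sift}
Given $\lambda\geq2$ and $\theta$, there is $r_1=O((\lambda+\log(1/\theta))^C)$ with the following property. If $\phi:G\to[0,e^\lambda]$ has mean at most $1$ on every coset of codimension at most $r_1$, then $\E(\phi*1_Z-1.1\,\E1_Z)_+\leq\theta$ for all $Z\subseteq G$.
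\end{lemma}

\begin{lemma}[Large frequencies are affine]\label{lem:freq}
Let $g:G\to[-1,1]$, and suppose that $|\E_yg(y)f(y+z)e(-\xi(z)\cdot y)|\geq\tau$ for all $z$ in a set $Z$ of density at least $\tau$. Then there are a symmetric matrix $M$ and a vector $b$ with $\xi(z)=Mz+b$ for at least $\tau^{O(1)}|G|$ elements $z\in Z$.
\end{lemma}

\section{Local structure of polylogarithmic complexity}\label{sec:local}

In this section we prove the following, writing $L=\log(1/\delta)$.

\begin{theorem}[Structure on cosets]\label{thm:local}
There is $D$, polylogarithmic in $1/\delta$, for which one can find a subspace $H$ of codimension at most $D$, a tuple $Q$ of at most $D$ quadratic forms, and a space $V_U$ of linear forms of dimension at most $D$ for each coset $U$ of $H$, with the following property. Off a set of density $\delta$, the value $f(u)$ is a function of $U=u+H$, $Q(u)$ and $(\xi(u))_{\xi\in V_U}$.
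\end{theorem}

We first find one dense set on which most translates of $f$ are simple.

\begin{proposition}\label{prop:boost}
There are a density $\mu\leq\exp(O(L^2))$ and functions $h_z:G\to\{\pm1\}$, each depending on at most $r=O(L^C)$ linear forms, such that $\P(f(y+z)\neq h_z(y))\leq\delta$ when $y$ has density $\mu$ and $z$ is uniform and independent of $y$.
\end{proposition}
\begin{proof}
For $t\leq O(L)$ we construct a density $\mu_t\leq\exp(O(t^2))$ and a function $s_t(y,z)$. Each $s_t(\cdot,z)$ will be a sum of $t$ functions with values $\pm1$, each depending on polylogarithmically many linear forms. Writing $w=\exp(-f(y+z)s_t(y,z))$, we shall ensure that $Z_t=\E\,\mu_t(y)w(y,z)\leq0.9^t$. The sign of $s_t$ then works as soon as $0.9^t\leq\delta$. Start with $\mu_0=1$ and $s_0=0$.

Let $\mathcal D$ be the law on $G^2$ with density $\mu_tw/Z_t$, let $\eta=1/20$, and let $K=K(k)$ be large. Draw $y_1$ from the first marginal of $\mathcal D$. Draw $\mathbf z=(z_1,\dots,z_K)$ independently from the law of $z$ given $y=y_1$. Then draw $y_2,\dots,y_K$ independently from the law of $y_1$ given $\mathbf z$. The $y_j$ are exchangeable, as are the $z_l$, and each pair $(y_j,z_l)$ has law $\mathcal D$. Since $e^{-t}\leq w\leq e^t$, the density of $y_j$ given $\mathbf z$ is at most $e^{4Kt}\|\mu_t\|_\infty$.

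Put $a_{jl}=f(y_j+z_l)$. Given $\mathbf z$ and the differences $y_j-y_{j'}$, this matrix takes at most $2^{\eta K^2}$ values. By the chain rule and symmetry, the entropy of $a_{11}$, given these data and the other entries, is at most $\eta$. So some $\pm1$-valued function of them has correlation at least $1-\eta$ with $a_{11}$. Write this function as $\Pi_{\alpha,z_1,\omega}(y_1-y_2)$, where
\[\alpha=(z_l,a_{1l})_{l\geq2},\qquad\omega=\big((y_j-y_2)_{j\geq3},\,(a_{jl})_{j\geq2,\,l\geq1}\big).\]

Given $(\alpha,z_1,\omega)$, the points $y_1,y_2$ are independent, and the law of $y_1$ does not depend on $\omega$. Outside an event of probability $2\eta$, both have densities at most $\exp(O(L^2))$. Indeed, $\omega$ takes at most $2^{K^2}|G|^{K-2}$ values, so given $\mathbf z$ it has probability at least $\eta2^{-K^2}|G|^{2-K}$ outside an event of probability $\eta$. The signs in $\alpha$ are treated in the same way.

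Averaging over $y_2$ turns $\Pi$ into a convolution, to which we apply Lemma \ref{lem:ap}. This gives a $1$-bounded function of polylogarithmically many linear forms in $y_1$, depending on $(\alpha,z_1,\omega)$, whose overall correlation with $a_{11}$ is at least $1-4\eta$. Choose the best $\omega$ for each $(\alpha,z_1)$, and then the best $\pm1$-valued function $h_{\alpha,z_1}$ of the same forms. Then $\P(a_{11}\neq h_{\alpha,z_1}(y_1))\leq0.1$.

Now let $y$ have density $\mu_t$, draw $\alpha$ from its law given $y_1=y$, and let $z$ be uniform and independent. Then
\[\E\,w(y,z)\exp(-f(y+z)h_{\alpha,z}(y))\leq(0.9e^{-1}+0.1e)Z_t<0.61Z_t.\]
By Markov's inequality we may fix $\alpha$ so that the conditional expectation is at most $0.9Z_t$, and so that the signs in $\alpha$ have probability at least $2^{-K-2}$ given $z_2,\dots,z_K$. Let $\mu_{t+1}$ be the density of $y$ given $\alpha$, and put $s_{t+1}=s_t+h_{\alpha,z}$. Then $\|\mu_{t+1}\|_\infty\leq2^{K+2}e^{4Kt}\|\mu_t\|_\infty$, as required.
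\end{proof}

We next describe how the linear forms vary with $z$.

\begin{proposition}\label{prop:quad}
There are a set $Y$ of density $\exp(-O(L^2))$ and an index set $\calI$ of size $\exp(O(L^C))$, with $r$-tuples $q_I$ of quadratic forms and $l_I$ of linear forms for $I\in\calI$, such that the following holds with $P_I=q_I+l_I$. For each $z$ there are $I=I(z)$ and $g_z:\F_p^r\to\{\pm1\}$ such that, for every $y\in Y$,
\[\P_z\big(f(y+z)\neq g_z(P_I(y+z)-q_I(y))\big)\leq6\delta.\]
\end{proposition}
\begin{proof}
Let $h_z$ depend on the space $V_z$ of linear forms, and let $\phi_z=\mu f(\cdot+z)$. Let $V_z'$ be spanned by those $\xi\in V_z$ with $|\widehat{\phi_z}(\xi)|\geq\delta p^{-r}$. The averages of $\phi_z$ over cosets of $V_z^\perp$ and of $(V_z')^\perp$ differ by at most $\delta$. Replacing $h_z$ by the sign of the latter therefore adds at most $\delta$ to the error.

There are at most $p^r|G|$ pairs $(z,\xi)$ of this kind. Cover them greedily by graphs of maps $z\mapsto Mz+b$ with $M$ symmetric, until the uncovered pairs involve fewer than $\delta|G|$ values of $z$. By Lemma \ref{lem:freq} with $g=\mu/\|\mu\|_\infty$, this takes $\exp(O(L^C))$ steps. Let $\calI$ consist of the $r$-tuples of these maps and the zero map.

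For all but $\delta|G|$ values of $z$, the function $h_z(y)$ depends only on $r$ expressions
\[y\cdot(Mz+b)=P(y+z)-q(y)-P(z),\]
where $q(x)=\frac12x\cdot Mx$ and $P(x)=q(x)+b\cdot x$. For the other $z$ use a constant. The total error is now at most $3\delta$. Let $Y$ be the set of $y$ whose error is at most $6\delta$; it has $\mu$-measure at least $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $Y$ have density at least $e^{-\lambda}$, with $2\leq\lambda=O(L^2)$. Put $d_0=25r\lceil\lambda\rceil$ and $\theta=\delta/(4p^r|\calI|)$. Let $r_1$ be given by Lemma \ref{lem:sift} for $\theta$ and the bound $2p^{d_0+r}e^\lambda$. Set
\[\rho=2(d_0+r+r_1)+10,\qquad r_2=r(\rho+2r+1)+r_1.\]

Call $\calA=C\cap\{Q=b\}$ an \emph{atom} if $C$ is a coset on which $Q$ has rank at least $(2r+1)(\rho+2r)$. Start with the atom $G$, and let $\alpha$ be the density of $Y$ on the current atom. Suppose that $Y$ has density more than $1.05\alpha$ on a set $\calA\cap C'\cap\{R=c\}$, where $C'$ has codimension at most $r_2$ in $C$ and $R$ consists of at most $r$ quadratic forms. By Lemma \ref{lem:reg}, applied with the empty tuple first and $(Q,R)$ second, this set is a disjoint union of atoms. Pass to the one on which $Y$ is densest.

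There are at most $25\lambda$ such steps. We end with an atom admitting no increment, where $Q$ has $d\leq d_0$ forms and $C$ is a coset of a subspace $H$ of polylogarithmic codimension.

For each $I$, apply Lemma \ref{lem:reg} to $Q$ and $q_I$. We obtain $q_I=T_I(Q,R_I)+N_I$ and a partition of $C$ into cosets $C'$ on which $N_I$ is constant. For $u\in G$ we compare two ways of guessing $f(u)$. In both, $z=u-y$ and $I=I(z)$.
\begin{itemize}
\item Take $y$ uniform in $Y\cap\calA$ and guess $g_z(P_I(u)-q_I(y))$. Let $\pi(u)$ be the probability of success.
\item Take $y$ uniform in $C$ and $c$ uniform in $\F_p^{|R_I|}$, and guess $g_z(P_I(u)-T_I(b,c)-N_I(y))$. Let $\pi^*(u)$ be the probability of success.
\end{itemize}
Proposition \ref{prop:quad} gives $\E\pi\geq1-6\delta$.

Fix $I$, a coset $C'$ of its partition, and $c$. On $C'$ define
\[\phi=\frac{p^{|R_I|}|C|}{|Y\cap\calA|}\,1_{Y\cap\calA\cap\{R_I=c\}}.\]
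The contribution of $(I,C',c)$ to $\pi(u)$ is
\[\frac{|C'|}{|C|}\,p^{-|R_I|}\,\E_{y\in C'}\phi(y)1_Z(u-y).\]
Here $Z$ depends on $u$, but is one of the $2p^r$ sets $\{z:I(z)=I,\ g_z(v)=s\}$. The contribution to $\pi^*(u)$ is the same expression with $\phi$ replaced by $1$.

We have $\phi\leq2p^{d_0+r}e^\lambda$. Since there is no increment and $(Q,R_I)$ has high rank, the mean of $\phi$ on every coset of codimension at most $r_1$ in $C'$ is at most $1.05^2/0.95<1.17$. Apply Lemma \ref{lem:sift} to $\phi/1.17$ inside the subspace parallel to $C'$, with $u$ ranging over one coset of that subspace at a time. Sum over $I$ and $Z$, and average over $C'$ and $c$. This gives $\E(\pi-1.3\pi^*)_+\leq\delta$. Hence $\pi^*(u)\geq2/3$ off a set of density $O(\delta)$.

In the second guess, put $c'=R_I(u)-c$. The law of $(z,c')$ depends only on $U=u+H$, and the argument of $g_z$ equals
\[T_I(Q(u)-b,c')+l_I(u)+N_I(u)-N_I(u-z).\]
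For fixed $(z,c')$, this is a function of $Q(u)$ and of $r$ linear forms in $u$. For each $U$, take a majority vote over $O(L)$ independent samples of $(z,c')$. Some choice of samples gives total error $O(\delta)$, and it remains to rescale $\delta$.
\end{proof}

\section{Sufficient conditions for large $\VC_2$-dimension}\label{sec:model}

We now treat the value of $Q$ as an independent variable, adapting the reduction used in \cite{TW2}. Apply Theorem \ref{thm:local} with an error $\delta_0$ to be chosen later. Until the end of Section \ref{sec:types}, ``polylogarithmic'' refers to $1/\delta_0$.

By Lemma \ref{lem:reg}, we may replace $H$ by a subspace $H_0$ of polylogarithmic codimension on which the remaining $d\leq D$ forms $Q$ have rank at least $\rho=C_kD^2$, with $C_k$ large. The deleted forms add at most $D$ dimensions to each $V_U$, where $U$ is now a coset of $H_0$.

Let $\Gamma=G\times\F_p^d$, and write $H^+=H\times\F_p^d$. We have a function $F:\Gamma\to\{\pm1\}$ that is invariant on $U^+=U\times\F_p^d$ under $(H_0\cap V_U^\perp)\times\{0\}$. Moreover $f(x)=F(x,Q(x))$ off a set $\Err$ of density at most $\delta_0$. For $H\leqslant H_0$ define
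\[\mathrm{err}_H(x,b)=p^d\,\P_{x'\in x+H}\big(x'\in\Err,\ Q(x')=b\big).\]
Put $n_0=k^22^{k^2}$. A point of $U^+$ is \emph{good} if $\mathrm{err}_{H_0\cap V_U^\perp}$ is at most $1/(4n_0)$ there, and \emph{bad} otherwise. The bad points have density $O(\delta_0)$.

A \emph{configuration} is a family of $n_0$ points
\[u_{ijS}=(x_i+y_j+z_S,\ \alpha_{ij}+\gamma_{iS})\in\Gamma\qquad(i,j\in[k],\ S\subseteq[k]^2).\]
It is \emph{shattering} if $F(u_{ijS})=1$ exactly when $(i,j)\in S$.

\begin{lemma}[Transfer]\label{lem:transfer}
Consider a shattering configuration. Let $H$ have codimension at most $\rho/4$ in $H_0$, and suppose that $H\leqslant V_U^\perp$ whenever $U^+$ contains one of its points. Then $\sum\mathrm{err}_H(u_{ijS})\geq1/2$.
\end{lemma}
\begin{proof}
Let $x_i,y_j,z_S$ vary uniformly over their cosets of $H$, subject to the $m=O(1)$ vector equations
\[Q(x_i+y_j)=\alpha_{ij},\qquad Q(x_i+z_S)-Q(x_i)=\gamma_{iS},\qquad\beta(y_j,z_S)=0.\]
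These imply $Q(x_i+y_j+z_S)=\alpha_{ij}+\gamma_{iS}$. Since $\VC_2(A)<k$, every solution has some $x_i+y_j+z_S\in\Err$.

Fix one such sum $v=x+y+z$, and expand the probability that the equations hold and $v\in\Err$ in characters. Suppose an equation other than the three involving only $x,y,z$ has a non-zero coefficient. It contributes a bilinear phase in two variables, at most one of which occurs in $v$, so the term is at most $p^{-\rho/4}$.

Otherwise let $\lambda,\lambda',\lambda''$ be the coefficients of those three equations. Up to a constant, the phase is
\[\lambda''\cdot Q(v)+(\lambda-\lambda'')\cdot Q(x+y)+(\lambda'-\lambda'')\cdot(Q(v-y)-Q(x)).\]
Averaging over $x,y$ with $v$ fixed gives at most $p^{-\rho/4}$ unless $\lambda=\lambda'=\lambda''$. The probability is therefore $p^{-dm}(\mathrm{err}_H(u_{ijS})\pm p^{dm-\rho/4})$. The same computation shows that the equations hold with probability $p^{-dm}(1\pm2p^{dm-\rho/4})$. The lemma follows by a union bound.
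\end{proof}

We note one consequence.
\begin{itemize}
\item[$(*)$] If the set $U^+$ containing $u_{ijS}$ depends only on $i$, or only on $S$, then a shattering configuration has a bad point.
\end{itemize}
Indeed, translate each $x_i$, or each $z_S$, by an independent uniform element of the corresponding $H_0\cap V_U^\perp$, and average the conclusion of Lemma \ref{lem:transfer}.

The following observation, in the spirit of the Baldwin--Saxl chain condition, will be used twice.

\begin{lemma}[Refinement]\label{lem:refine}
For each $H\leqslant H_*$, let $\calW(H)$ be a family of spaces of linear forms on $H_*$, each of dimension at most $s$, with $\calW(H')\subseteq\calW(H)$ for $H'\leqslant H$. Suppose that the restrictions to $H$ of $k$ members of $\calW(H)$, repetitions allowed, never form a direct sum. Then $\calW(H)$ is empty for some $H$ of codimension at most $ks(s+1)$ in $H_*$.
\end{lemma}
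\begin{proof}
Take a longest sequence in $\calW(H)$ whose restrictions form a direct sum, and replace $H$ by the annihilator of that sum. By maximality, the restriction of every member of $\calW(H)$ loses a dimension. No member survives $s+1$ repetitions.
\end{proof}

Say that a subspace $\Lambda\leqslant\Gamma$ \emph{shatters} $u_1,\dots,u_m$ if every sign pattern equals $(F(u_i+h))_i$ for some $h\in\Lambda$ making all the points $u_i+h$ good.

\begin{lemma}[Bounded $\VC$-dimension on cosets]\label{lem:vc}
There is $H_1$ of codimension $O(D^2)$ in $H_0$ such that $H_1^+$ shatters no $k$ points lying in a single coset of $H_1^+$. Also, $\{0\}\times\F_p^d$ shatters no $2^{k^2}$ points of $\Gamma$.
\end{lemma}
\begin{proof}
Let $\calW(H)$ consist of those $V_U$ for which $U^+$ contains a coset of $H^+$ in which $k$ points are shattered by $H^+$. Suppose that $V_{U_1},\dots,V_{U_k}\in\calW(H)$ restrict to a direct sum. Write the witnesses in $U_i^+$ as $u_i+t_{ij}+s_{iT}$, with $t_{ij},s_{iT}\in H^+$ and $T\subseteq[k]$ the set of $j$ at which $F$ is $1$. Put $S_i=\{j:(i,j)\in S\}$.

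Choose $y_j,z_S\in H$ agreeing on $V_{U_i}$ with the $G$-components of $t_{ij}$ and $s_{iS_i}$, for all $i$ simultaneously. Take $x_i$ from $u_i$, and let $\alpha_{ij}$ and $\gamma_{iS}$ be the $\F_p^d$-components of $u_i+t_{ij}$ and $s_{iS_i}$. This is a shattering configuration of good points, contrary to $(*)$. Now apply Lemma \ref{lem:refine}.

If $\{0\}\times\F_p^d$ shatters points $u_S$ indexed by $S\subseteq[k]^2$, choose $\alpha_{ij}$ so that $u_S+(0,\alpha_{ij})$ is good and has value $1$ exactly when $(i,j)\in S$. Taking $x_i=y_j=0$ again contradicts $(*)$.
\end{proof}

Put $\Lambda=H_1^+$ and $X=\Gamma/\Lambda$. A coset in $X$ is \emph{clean} if the bad points have density at most $\delta_0^{1/2}$ in it, and $\Err$ has density at most $\delta_0^{1/2}$ in the corresponding coset of $H_1$. All but a proportion $O(\delta_0^{1/2})$ of cosets are clean. Averaging Lemma \ref{lem:transfer}, with $H\leqslant H_1$, over translates by $\Lambda$ gives the following.
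\begin{itemize}
\item[$(**)$] If the law of a random configuration is invariant under translating all its points by an element of $\Lambda$, then it is shattering and lies in clean cosets with probability $O(\delta_0^{1/2})$.
\end{itemize}

\section{Approximate periods}\label{sec:periods}

In this section $\delta$ is a small parameter. We assume that $\delta_0$ is at most a sufficiently large power of $\delta$, the power depending only on $k$ and $p$. No implied constant depends on $\delta_0$. Our aim is Proposition \ref{prop:classes}, which divides $X$ into polynomially many classes, each with a common space of approximate periods.

If $\Omega$ is a union of cosets of $\Lambda'\leqslant\Gamma$ and $h\in\Lambda'$, put $\|h\|=\P_{u\in\Omega}(F(u+h)\neq F(u))$. We call $h$ a \emph{$\delta$-period} if $\|h\|\leq\delta$. The first lemma is a robust form of the stabilizer argument in \cite{AFZ}.

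\begin{lemma}[Many periods]\label{lem:periods}
Suppose that $\Lambda'$ shatters no $k'=O(1)$ points of $\Omega$, and that the bad points have density at most $\delta^3$ in $\Omega$. Then the span of the $\delta$-periods has index $\delta^{-O(1)}$ in $\Lambda'$ and consists of $\delta^{1/2}$-periods.
\end{lemma}
\begin{proof}
Sample $m=\lceil\delta^{-2}\rceil$ points $u_i\in\Omega$. On average, at least half of the $h\in\Lambda'$ make all $u_i+h$ good, and these $h$ give at most $(m+1)^{k'}$ patterns. So $\E_{h,h'}(1-\|h-h'\|)^m\geq(m+1)^{-k'}/4$, and the symmetric set $B$ of $\delta$-periods has density $\delta^{O(1)}$.

Choose a maximal sequence $b_1,\dots,b_t\in B+B+B$ for which the $2^t$ translates of $B$ by subset sums are disjoint. Then $t=O(\log(1/\delta))$ and $B+B+B\subseteq B+B+\langle b_1,\dots,b_t\rangle$. By induction the right side is the span of $B$, and its elements are $(2+3pt)\delta$-periods.
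\end{proof}

For a clean coset $a\in X$, let $V_a(\delta)\leqslant\Lambda^*$ be the annihilator of the $\delta$-periods of $F$ on $a$. It has dimension $O(\log(1/\delta))$, and it grows as $\delta$ decreases. For other cosets put $V_a(\delta)=0$.

Say that $h\in\Lambda$ \emph{fixes} a tuple $T$ if $u+h$ is good and $F(u+h)=F(u)$ for all $u\in T$. The next lemma is an approximate analogue, for translates, of the bounded teaching sets of \cite{CCT}.

\begin{lemma}[Identifying tuples]\label{lem:teach}
There is $K_0=O(1)$ such that, in a clean coset, at least a proportion $\delta^{K_0}/2$ of the $K_0$-tuples are fixed only by $\delta$-periods.
\end{lemma}
\begin{proof}
Here $|\cdot|$ denotes density in the coset. Let $I_h=\{u:F(u+h)\neq F(u)\}$. Let $\eta$ be small in terms of $k$, and $s$ large in terms of $\eta$. Given $T_1,\dots,T_{i-1}$, let $h_i$ minimize $\|h_i\|$ among the elements that fix them all and are not $\delta$-periods. Put $I_i=I_{h_i}$, and let $T_i$ consist of $s$ independent uniform points of $J_i=I_i\cup(I_i+h_i)$. If there is no $h_i$, sample $T_i$ from the whole coset. The law of $(T_1,\dots,T_k)$ has density at most $\delta^{-ks}$. It therefore suffices to show that $h_k$ exists with probability at most $1/2$.

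With probability at least $1-1/(2k)$, every $h$ fixing $T_i$ has $|I_h\cap J_i|\leq\eta|J_i|$. This follows by double sampling. If $h$ is a counterexample, then with probability at least $1/3$ a second sample $T'$ has $T'+h$ good and at least $\eta s/2$ points in $I_h$. The $h$ that make both samples good induce at most $(2s+1)^k$ patterns on them. So the probability of failure is at most $3(2s+1)^k2^{-\eta s/2}$.

Suppose that there is no failure and that $h_1,\dots,h_k$ exist. Their norms are non-decreasing. For $i<j$ we have $|I_j\cap J_i|\leq2\eta|I_i|$. If $u\in I_i$ and $u+h_j\notin I_i$, then $u$ or $u+h_i$ lies in $I_j\cap J_i$. Hence $|I_i\Delta(I_i-h_j)|\leq8\eta|I_i|$. Moreover $I_i\Delta(I_i-h_j)=I_j\Delta(I_j-h_i)$. Thus, for all $i\neq j$, both $I_i\cap I_j$ and $I_i\Delta(I_i-h_j)$ have density at most $8\eta|I_i|$.

Write $h_S=\sum_{j\in S}h_j$. We can now choose $u_i\in I_i$ so that all $u_i+h_S$ are good, and lie in $I_i\setminus\bigcup_{j\neq i}I_j$ when $i\notin S$. Then $F(u_i+h_S)=F(u_i)$ exactly when $i\notin S$. So $\Lambda$ shatters $u_1,\dots,u_k$, contrary to Lemma \ref{lem:vc}.
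\end{proof}

These tuples let us express the bound on $\VC_2$-dimension as a linear dependence.

\begin{proposition}[Dependence on grids]\label{prop:grid}
Let $S\subseteq X$ consist of clean cosets and have density at least $\delta$. There are $K=O(1)$, $\Delta=\delta^{-O(1)}$ and a random array $a_{jl}=y_j+z_l\in S$, for $j,l\leq K$, with the following properties.
\begin{enumerate}
\item The entries $a_{11},\dots,a_{1K}$ are independent and identically distributed, and each $a_{jl}$ has density at most $\Delta$.
\item Outside an event of probability $10^{-3}$, the law of $(y_j,z_l)_{j,l}$ is at most $\Delta$ times the uniform law.
\item With $\delta'=\Delta^{-3}\leq\delta$, with probability at least $0.9$ we have
\[V_{a_{11}}(\delta)\subseteq\sum_{(j,l)\neq(1,1)}V_{a_{jl}}(\delta').\]
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:teach} and averaging, there are $t_1,\dots,t_{K_0}\in\Lambda$, signs $\sigma_i$ and a set $E\subseteq\bigcup S$ of density $\zeta\geq\delta^{O(1)}$ with the following property. For $u\in E$ we have $F(u+t_i)=\sigma_i$ for all $i$, and the tuple $(u+t_i)_i$ is fixed only by $\delta$-periods.

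Choose $y_1\in\Gamma$ uniformly, then $z_1,\dots,z_K$ independently from $E-y_1$, then $y_2,\dots,y_K$ independently from $N=\bigcap_l(E-z_l)$. The array $u_{jl}=y_j+z_l$ lies in $E$ and is exchangeable in rows and in columns. The density of $N$ is less than $10^{-3}\zeta^K$ with probability at most $10^{-3}$. So (1) and (2) hold already in $\Gamma$, with $\Delta$ a suitable power of $1/\delta$. Let $a_{jl}$ be the coset of $u_{jl}$.

Let $\Lambda_{jl}\leqslant\Lambda$ be the annihilator of the spaces $V_{a_{j'l'}}(\delta')$ with $(j',l')\neq(j,l)$. Call $(j,l)$ \emph{loose} if, for some $i$, we have $F(u_{jl}+t_i+h)\neq\sigma_i$ for at least a proportion $1/(10K_0)$ of $h\in\Lambda_{jl}$. We claim that $(1,1)$ is loose with probability at most $0.01$.

Suppose not. With probability at least $0.005$, a proportion $0.005$ of all entries are loose. If $K$ is large, some $k\times k$ subgrid is then loose with a common $i$. Choose $h_{jl}\in\Lambda_{jl}$ uniformly and independently. For some fixed subgrid and $i$, with probability $\Omega(1)$, the exceptional event in (2) is avoided and $F(u_{jl}+t_i+h_{jl})\neq F(u_{jl}+t_i)$ throughout the subgrid.

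For a subset $T$ of the subgrid, let $h_T$ be the sum of its $h_{jl}$. The summands other than $h_{jl}$ add up to a $(\delta')^{1/2}$-period on $a_{jl}$. Under the uniform law, $u_{jl}$ is uniform in its coset given all the cosets and all the $h_{jl}$. So, with a further loss of probability $O(\Delta(\delta')^{1/2})$, the value $F(u_{jl}+t_i+h_T)$ differs from $\sigma_i$ exactly when $(j,l)\in T$. After relabelling, these points form a shattering configuration. By (2) and $(**)$, this has probability $O(\Delta\delta_0^{1/2})$. The contradiction proves the claim.

By (2) and Markov's inequality, with probability at least $0.98$, at least nine tenths of the $h\in\Lambda_{11}$ make all $u_{11}+t_i+h$ good. If also $(1,1)$ is not loose, then more than half of $\Lambda_{11}$ fixes $(u_{11}+t_i)_i$. In that case $\Lambda_{11}$ is spanned by $\delta$-periods, and taking annihilators gives (3).
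\end{proof}

We use Proposition \ref{prop:grid} at two different scales. The first use describes the elements of $V_a(\delta)$. By the rank of an affine map we mean the rank of its linear part.

\begin{lemma}\label{lem:pool}
There is a family $\calP$ of $\delta^{-O(1)}$ affine maps $X\to\Lambda^*$ such that, for all clean $a$ outside a set of density $\delta$, there is $Z_a\leqslant\Lambda^*$ of polylogarithmic dimension with the following property. Every $\xi\in V_a(\delta)$ equals $\ell(a)$ for some $\ell\in\calP$ of rank $O(\log(1/\delta))$ modulo $Z_a$.
\end{lemma}
\begin{proof}
By iteration, it suffices to take a set $S$ of clean cosets of density at least $\delta$ and to treat a subset of it of density $\delta^{O(1)}$. Write $V_a=V_a(\delta)$. Apply Proposition \ref{prop:grid} and fix suitable $y_j,z_l$ for $j,l\geq2$. We obtain subspaces $R_x,C_z$ of dimension $O(\log(1/\delta))$, and a set of pairs $(x,z)\in X^2$ of density $\theta\geq\delta^{O(1)}$, such that $x+z\in S$ and $V_{x+z}\subseteq R_x+C_z$ for these pairs.

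We first find $\calP$ such that, for half of these pairs, every relation $\xi=\xi'+\xi''$ with $\xi\in V_{x+z}$, $\xi'\in R_x$, $\xi''\in C_z$ has the form
\begin{equation}\label{eq:rel}
\ell(x+z)=\ell'(x)+\ell''(z),\qquad\ell,\ell',\ell''\in\calP,
\end{equation}
term by term. Suppose, for instance, that a sixth of the pairs have a relation whose first term is not yet covered. Choose at random an uncovered element of each $V_a$ that has one, and an element of each $R_x$ and each $C_z$. For some choice, the three functions satisfy the relation on a proportion $\delta^{O(1)}$ of pairs. By Theorem \ref{thm:pfr}(2), one new affine map covers $\delta^{O(1)}|X|$ new elements $(a,\xi)$. The other two terms are treated alike. There are only $\delta^{-O(1)}|X|$ elements to cover, so the process ends with $|\calP|\leq\delta^{-O(1)}$.

A fixed identity \eqref{eq:rel} with $\ell-\ell'$ of rank more than $r$ holds on a proportion at most $p^{-r}$ of pairs. For a suitable $r=O(\log(1/\delta))$, we may discard all pairs satisfying such an identity and retain a set of density $\theta/4$. Let $\Pi$ be the set of all values of the maps $\ell'-M$, where $M$ is the linear part of $\ell$, and $\ell,\ell'\in\calP$ differ by a map of rank at most $r$. Then $|\Pi|\leq|\calP|^2p^r$.

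For at least $\theta|X|/8$ cosets $a$, the set $X_a$ of $x$ with $(x,a-x)$ retained has density at least $\theta/8$. Fix such an $a$. For $\xi\in V_a$ choose $\ell_\xi\in\calP$ with $\ell_\xi(a)=\xi$, and let $M_\xi$ be its linear part. For $x\in X_a$ choose a linear map $\psi_x:V_a\to R_x$ with $\xi-\psi_x(\xi)\in C_{a-x}$ for all $\xi$. Then
\[\psi_x(\xi)\in M_\xi x+\Pi.\]
Hence, whenever $x_1+x_2=x_3+x_4$ in $X_a$, the image of $\psi_{x_1}+\psi_{x_2}-\psi_{x_3}-\psi_{x_4}$ is a subspace contained in $\Pi+\Pi-\Pi-\Pi$.

By Theorem \ref{thm:gp}, one subspace $W$ of dimension $O(\log(1/\delta))$ contains this image for $\delta^{O(1)}|X|^3$ quadruples. By Theorem \ref{thm:pfr}(2), the map $x\mapsto\psi_x\bmod W$ agrees with an affine map on a set $X'\subseteq X_a$ of density $\delta^{O(1)}$. So $Z_a=W+\sum_{x\in X'}\psi_x(V_a)$ has dimension at most $\dim W+(\dim X+1)\dim V_a$. Modulo $Z_a$, each $M_\xi$ takes at most $|\Pi|$ values on $X'$, and therefore has rank $O(\log(1/\delta))$.
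\end{proof}

\begin{proposition}[Polynomially many classes]\label{prop:classes}
The clean cosets, apart from a set of density $\delta$, can be partitioned into $\delta^{-O(1)}$ classes, for each of which $\sum_aV_a(\delta)$ has polylogarithmic dimension.
\end{proposition}
\begin{proof}
Again it suffices to find one class of density $\delta^{O(1)}$ inside a given set $S$ of clean cosets of density at least $\delta$. Take the array and $\delta'$ from Proposition \ref{prop:grid}. Apply Lemma \ref{lem:pool} with $\delta'$ in place of $\delta$, and put $Z_a=0$ for exceptional $a$. Let $s$ bound $\dim Z_a$.

Let $Z^{(0)},Z^{(1)},\dots$ be independent copies of $Z_{a_{11}}$. The expected dimension of $Z^{(0)}\cap(Z^{(1)}+\dots+Z^{(m)})$ is non-decreasing in $m$ and at most $s$. For some $m\leq100Ks$, it grows by at most $0.01$ between $m$ and $m+K-1$. Using (1), we obtain a fixed subspace $W$ of polylogarithmic dimension such that, with probability at least $0.99$,
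\begin{equation}\label{eq:indep}
Z_{a_{11}}\cap\sum_{l\geq2}Z_{a_{1l}}\subseteq W.
\end{equation}

With probability at least $0.8$, the following all hold: (3), \eqref{eq:indep}, no $a_{jl}$ is exceptional, and every identity
\[\ell_{11}(a_{11})=\sum_{(j,l)\neq(1,1)}\ell_{jl}(a_{jl}),\qquad\ell_{jl}\in\calP,\]
has $\ell_{11}-\sum_{l\geq2}\ell_{1l}$ of rank $O(\log(1/\delta))$. The last condition follows from (2) and a union bound, by considering the dependence on $y_1$.

In this event, each $\xi\in V_{a_{11}}(\delta)$ gives such an identity, with $\ell_{11}(a_{11})=\xi$ and with each $\ell_{1l}$ of rank $O(\log(1/\delta))$ modulo $Z_{a_{1l}}$. So on a subspace of $X$ of codimension $O(\log(1/\delta))$, the linear part of $\ell_{11}$ takes values in the left side of \eqref{eq:indep}. Thus $\ell_{11}$ has rank $O(\log(1/\delta))$ modulo $W$.

Modulo $W$, all such maps in $\calP$ together take only $\delta^{-O(1)}$ values, and the image of $V_{a_{11}}(\delta)$ lies in this fixed set. By Theorem \ref{thm:gp}, a single subspace of polylogarithmic dimension contains $V_{a_{11}}(\delta)$ with probability $\delta^{O(1)}$. Now (1) gives the required class.
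\end{proof}

\section{Polynomially many local patterns}\label{sec:types}

We now pass from spaces of periods to the functions themselves. The following lemma is proved in the appendix.

\begin{lemma}[Simultaneous shattering]\label{lem:sauer}
Let $Z$ be a set of measure at least $\zeta$ in a finite probability space. For each $i\in[k]$, let $f_{i1},\dots,f_{im}:Z\to\{\pm1\}$ be functions such that every fibre of $(f_{i1},\dots,f_{im})$ has measure at most $(\zeta/4m)^{C_k}$, with $C_k$ large. Then one can select $k$ of the functions for each $i$ so that all $2^{k^2}$ joint patterns occur on sets of measure at least $\zeta/(2(2m)^{k^2})$.
\end{lemma}

\begin{proposition}\label{prop:colour}
Suppose that $\delta_0$ is at most a sufficiently large power of $\eta$. There are $H_2\leqslant H_1$ of polylogarithmic codimension and a colouring $\kappa$ of $\Gamma$ with $\eta^{-O(1)}$ colours such that
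\begin{enumerate}
\item if $\kappa(u)=\kappa(u')$ and $h\in H_2^+$, then $\kappa(u+h)=\kappa(u'+h)$;
\item $F$ agrees with a function of $\kappa$ off a set of density $O(\eta^{1/2})$;
\item $\kappa$ is invariant under a subspace of codimension at most $\codim H_2+\eta^{-O(1)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Proposition \ref{prop:classes} with $\delta=\eta^8$ to get $N\leq\eta^{-O(1)}$ classes. For each class $c$ there is a space $W_c$ of linear forms on $H_1$, of polylogarithmic dimension, such that $(h,0)$ is an $\eta^4$-period on every coset in the class whenever $h\in W_c^\perp$. Call a point $u$ \emph{stable} if it lies in some class $c$ and $F(u+(h,0))=F(u)$ for all but a proportion $1/(2n_0)$ of $h\in W_c^\perp$. The unstable points have density $O(\eta^4)$.

Put $m=\lceil\eta^{-2}\rceil$, $\gamma=\eta/2N$ and $\theta=(\gamma^k/4m)^{C_k}$. For $H\leqslant H_1$, put $W_c$ in $\calW(H)$ if there are $t_1,\dots,t_m\in H^+$ and a subset $E$ of the class, of density at least $\gamma$ in $\Gamma$, with two properties: all $u+t_j$ with $u\in E$ are stable, and each pattern $(F(u+t_j))_j$ occurs on a subset of $E$ of density at most $\theta$ in $\Gamma$.

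Suppose that $W_1,\dots,W_k\in\calW(H)$ restrict to a direct sum, with corresponding sets $E_i$. Choose $x_i\in\Gamma$ so that $Z=\bigcap_i(E_i-x_i)$ has density at least $\gamma^k$. Lemma \ref{lem:sauer} selects $t_{ij}\in H^+$, for $i,j\in[k]$, and sets $Z_S\subseteq Z$ of density $\eta^{O(1)}$ such that, for $z\in Z_S$, we have $F(x_i+t_{ij}+z)=1$ exactly when $(i,j)\in S$.

Write $t_{ij}=(t_{ij}',b_{ij})$, and choose $y_j\in H$ with $y_j-t_{ij}'\in W_i^\perp$ for every $i$. Take $h_i\in W_i^\perp$ and $z_S\in\Gamma$ uniformly and independently, and consider the configuration
\[x_i+(h_i+y_j,b_{ij})+z_S.\]
With probability $\eta^{O(1)}$, every $z_S$ lies in $Z_S$. By stability, the configuration is then shattering with probability at least $1/2$, and it lies in clean cosets. This contradicts $(**)$. Lemma \ref{lem:refine} now gives $H_2$ with $\calW(H_2)$ empty.

Define a pseudometric on $\Gamma$ by $\mathrm{dist}(u,u')=\P_{h\in H_2^+}(F(u+h)\neq F(u'+h))$. Call $u$ \emph{rare} if its ball of radius $\eta$ has density at most $\theta/8$. Rarity depends only on the coset of $H_2^+$.

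We claim that the rare points have density less than $\eta$. Suppose not, and choose a rare $u$ and $t_1,\dots,t_m\in H_2^+$ at random. Some $u+t_j$ is unstable with probability $O(m\eta^3)=O(\eta)$. The set of points having the same pattern as $u$ has expected density at most $\theta/8+(1-\eta)^m\leq\theta/4$. So for some $t_1,\dots,t_m$, at least half of the rare points have all $u+t_j$ stable and a pattern of density at most $\theta$. One class contains a set of such points of density $\gamma$, although $\calW(H_2)$ is empty. This proves the claim.

Give a single colour to all cosets of $H_2^+$ that are rare or in which the bad points have density more than $\eta^3$. These have total density $O(\eta)$. In the remaining cosets choose a maximal set of points $u_i$ at pairwise distance more than $2\eta$; there are at most $8/\theta$ of them. By Lemmas \ref{lem:vc} and \ref{lem:periods}, there is $\Lambda_i\leqslant H_2^+$ of index $\eta^{-O(1)}$ consisting of $\eta^{1/2}$-periods on $u_i+H_2^+$. In each remaining coset choose a point $u$ within $2\eta$ of some $u_i$, and set $\kappa(u+h)=(i,h+\Lambda_i)$ for $h\in H_2^+$. Properties (1) and (2) follow, and (3) holds with $\bigcap_i\Lambda_i$.
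\end{proof}

It remains to return to $G$.

\begin{theorem}[Structure theorem]\label{thm:structure}
There are a subspace $H\leqslant G$ and a tuple $Q$ of quadratic forms, with $\codim H$ and $|Q|$ polylogarithmic in $1/\e$, a colouring $\chi$ of $G$ with $\e^{-O(1)}$ colours, and a union $A^*$ of colour classes with $|A\Delta A^*|\leq\e|G|$, such that
\begin{equation}\label{eq:equi}
\chi(x)=\chi(x'),\ \ h\in H,\ \ \beta(x-x',h)=0\quad\Longrightarrow\quad\chi(x+h)=\chi(x'+h).
\end{equation}
Moreover, $A^*$ is defined by $\e^{-O(1)}$ linear forms and $O(\log(1/\e))$ quadratic forms.
\end{theorem}
\begin{proof}
Let $\eta$ be a large power of $\e$, and $\delta_0$ a large power of $\eta$. By Lemmas \ref{lem:vc} and \ref{lem:periods}, there is a subspace $B\leqslant\{0\}\times\F_p^d$ of index $J\leq\e^{-O(1)}$ consisting of $\e$-periods of $F$ on $\Gamma$. The bound on $J$ does not depend on $\eta$ or $\delta_0$. Let $\Psi$ be the function of $\kappa$ in Proposition \ref{prop:colour}(2), and let $F_0,\Psi_0$ be the averages of $F,\Psi$ over cosets of $B$. By (1), $\Psi_0$ is also a function of $\kappa$.

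The function $|F-F_0|$ has mean at most $2\e$ on $\Gamma$, and $Q$ is equidistributed on the cosets of each $H_0\cap V_U^\perp$. So its mean on the graph $\{(x,Q(x))\}$ is $O(\e)$. The function $|F_0-\Psi_0|$ is $B$-invariant. Its mean on the graph is therefore at most $J$ times its mean on $\Gamma$, which gives $O(J\eta^{1/2})=O(\e)$. Thus $A$ is $O(\e)$-close to $A^*=\{x:\Psi_0(x,Q(x))>0\}$.

Put $\chi(x)=\kappa(x,Q(x))$ and $H=H_2$. Under the hypotheses of \eqref{eq:equi}, adding $h$ moves the points of the graph above $x$ and $x'$ by the same element of $H_2^+$. So \eqref{eq:equi} follows from (1). The last assertion follows from (3) and the $B$-invariance of $\Psi_0$. Finally, rescale $\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Start from the forms defining $A^*$. If a non-trivial combination of the quadratic forms has rank less than $c(\ell+q)$, replace one form occurring in it by the linear forms on which the combination depends. This multiplies $\ell+q$ by at most $c+1$, and happens $O(\log(1/\e))$ times.
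\end{proof}

\section{Localized packing}\label{sec:pack}

As in \cite[Section 5]{TW}, we take the translates from a small subspace and localize to its orthogonal complement under $\beta$. Choosing the subspace at random removes any need for high rank.

\begin{lemma}[From colourings to packings]\label{lem:pack}
Let $\chi,H,Q$ satisfy \eqref{eq:equi}, and let $A$ differ from a union of colour classes on a set $E$ of density at most $\e^2/4$. Suppose that each coset of a subspace $H'$ meets at most $N$ colours, and let $m=\lceil\log_p(16N/\e^4)\rceil$. Then $A$ has an $(\e,R,D)$-packing with $R=p^m|G/H'|$ and $D=\codim H+(m+1)|Q|$.
\end{lemma}
\begin{proof}
Let $W$ be spanned by $m$ random elements of $H'$. For $v$ uniform in a coset of $H'$, the $p^m$ points obtained by adding their linear combinations to $v$ are uniform and pairwise independent. So we can fix $W$ such that the colour distributions on $v+W$ and $v+H'$ are at total variation distance at most $\frac12(N/p^m)^{1/2}\leq\e^2/8$, on average over $v\in G$. Our list consists of the elements $t+w$, with $t$ in a transversal of $H'$ and $w\in W$.

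Write $x=t+x'$ with $x'\in H'$, and put
\[H_x=\{h\in H:\beta(w,h)=0\text{ for all }w\in W+\langle x'\rangle\}.\]
Let $n(v,c)$ count the points of colour $c$ in $v+W$. For $w\in W$, and with $c=\chi(v+x')$, define
\[\lambda(v,w)=\frac{1[\chi(v+w)=c]}{\max(n(v,c),n(v+x',c))}.\]
By \eqref{eq:equi}, $\lambda(v,w)$ depends only on $w$ and $v+H_x$. Both $\sum_w\lambda(v,w)$ and $\sum_w\lambda(v-w,w)$ are at most $1$. Also $1-\E_v\sum_w\lambda(v,w)$ is the mean total variation distance between the colour distributions on $v+W$ and $v+x'+W$, so it is at most $\e^2/4$.

If $\lambda(v,w)>0$ and $f(v+w)\neq f(v+x')$, then one of these two points lies in $E$. Hence
\[\E_{C\in G/H_x}\min_{w\in W}\P_{v\in C}\big(f(v+w)\neq f(v+x')\big)\leq3\e^2/4.\]
Apply Markov's inequality and translate by $t$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:two}]
Apply Theorem \ref{thm:structure} with $\e^2/4$ in place of $\e$. Theorem \ref{thm:main} follows from Lemma \ref{lem:pack} with $H'=G$.

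For Theorem \ref{thm:two}, colour $G$ instead by the values of the linear forms and the $q=O(\log(1/\e))$ quadratic forms defining $A^*$. Then \eqref{eq:equi} holds for these $q$ forms with $H=G$. Apply Lemma \ref{lem:pack} with $N=p^q$ and with $H'$ the common kernel of the linear forms.
\end{proof}

\section{A lower bound on the codimension}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $q_0=\lfloor\log_p(1/2\e)\rfloor$ and $q=mq_0$. Choose symmetric matrices $M_1,\dots,M_q$ at random, and put $Q(x)=(x\cdot M_ix)_i$. With probability tending to $1$ as $n\to\infty$, the rank of $Q$ is at least $n/2$ and
\begin{equation}\label{eq:expand}
\dim\sum_iM_iW\geq(q-1)\dim W\qquad\text{whenever }\dim W\leq q.
\end{equation}
Indeed, for fixed $W,U$ of dimensions $t,s$, the probability that $M_iW\subseteq U$ for all $i$ is at most $p^{-qt(n-t-s)}$. There are at most $p^{n(t+s)}$ such pairs, and $t+s<qt$ if $s<(q-1)t$. Fix such matrices. Split $\F_p^q$ into $m$ blocks of length $q_0$. Let $S$ be the set of vectors vanishing on some block, and put $A=Q^{-1}(S)$.

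Fix a grid $(x_i+y_j)_{i,j\leq k}$ and one block. That block of $Q(x_i+y_j+z)$ has the form $c_{ij}+u_i+v_j$, with $c_{ij}$ independent of $z$. The bipartite graph of pairs $(i,j)$ at which it vanishes is determined by any spanning forest, since the forest determines $u_i+v_j$ within each component. There are at most $(k+1)^{2k}$ forests. So $A$ induces at most $(k+1)^{2km}$ patterns on the grid, and $\VC_2(A)<k$ if $2m\log_2(k+1)<k$. If $m=1$, a path of length three determines the fourth entry of a $2\times2$ grid, so $\VC_2(A)<2$.

Let $\zeta=p^{-q_0}\geq2\e$. For $v\neq0$, consider a block on which $v$ is non-zero. This shows that $S\Delta(S-v)$ has density at least $2\zeta(1-2m\zeta)\geq3\e$.

Now take a packing with $R<|G|$ and $D<(q-1)^2$, and choose $x$ outside the list. Suppose that $A-g$ approximates $A-x$ on a coset $C$ of $H_x$. The map $v(u)=Q(u+x)-Q(u+g)$ is affine. If it is not identically zero on $C$, it is non-zero on at least two thirds of $C$. On each of its fibres in $C$, the value $Q(u+g)$ is equidistributed up to $o(1)$ as $n\to\infty$. The two translates would then differ on a proportion at least $2\e-o(1)$ of $C$. So $v$ vanishes on $C$, and in particular $M_i(x-g)\in H_x^\perp$ for all $i$.

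By \eqref{eq:expand} with $W=\langle x-g\rangle$, the zero set of $v$ has density at most $p^{1-q}$. At least $(1-\e)p^{q-1}>p^{q-2}$ different elements $g$ are therefore used, and the differences $x-g$ span a space of dimension at least $q-1$. Now \eqref{eq:expand} gives $\codim H_x\geq(q-1)^2$, a contradiction.
\end{proof}

\appendix
\section{Proofs of the auxiliary lemmas}

\begin{proof}[Proof of Lemma \ref{lem:ap}]
Put $\Phi=g*\nu$ and sample $x_1,\dots,x_s$ from $\nu$. By the Marcinkiewicz--Zygmund inequality, with probability at least $1/2$ we have $\|\frac1s\sum_ig(\cdot-x_i)-\Phi\|_\lambda\leq\theta$, where $\theta=O(\sqrt{\lambda/s})$. The successful tuples have density at least $e^{-\lambda s}/2$. So for some tuple, the set $T$ of $t$ for which $(x_i+t)_i$ is successful has at least this density. Translation by an element of $T-T$ moves $\Phi$ by at most $2\theta$ in $L^\lambda$.

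Let $H$ annihilate $\{\xi:|\widehat{\mu_T}(\xi)|\geq1/2\}$. By Chang's lemma, $\codim H=O(\lambda s)$. Convolve $j$ times with $\mu_T*\mu_{-T}$ and use $\sum|\widehat\Phi|\leq e^{\lambda/2}$ to get
\[\|\Phi-\Phi*\mu_H\|_\lambda\leq4j\theta+4^{-j}e^{\lambda/2}.\]
This is at most $\eta/3$ for some $j=O(\lambda+\log(1/\eta))$ and $s=O(\lambda j^2/\eta^2)$. H\"older's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sift}]
We may assume $\E1_Z\geq\theta$. Put $\Phi=\phi*\mu_Z$, and let $m$ be a large constant multiple of $\log(2/\theta)$. By Markov's inequality it suffices to show that $M=\|\Phi\|_m\leq1.05$. Suppose not, and let $S=\{\Phi\leq0.99M\}$. For $t\in G^m$ put $\phi_t(a)=\prod_i\phi(a+t_i)$ and $\psi_t(b)=\prod_i\mu_Z(-b-t_i)$. Then $\E_t\phi_t(a)\psi_t(b)=\Phi(a-b)^m$, so
\[\E_t\E_{a,b}\,\phi_t(a)\psi_t(b)\big(1-100\cdot1_S(a-b)\big)\geq M^m(1-100\cdot0.99^m)\geq1/2.\]
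Fix $t$ attaining this bound, and draw $a,b$ independently with densities proportional to $\phi_t,\psi_t$. These densities are at most $2(e^\lambda/\theta)^m$, and $\P(a-b\in S)\leq0.01$. Lemma \ref{lem:ap} gives $H$ of codimension at most $r_1$ with $\P(a-b+h\in S)\leq0.02$ for uniform $h\in H$. Hence $\Phi*\mu_H$ is somewhere at least $0.98\cdot0.99M>1$. This contradicts $\phi*\mu_H\leq1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:freq}]
Choose $c(z)$, of modulus $1$ on $Z$ and zero elsewhere, so that
\[\Theta(u)=\E_zc(z)g(u-z)e(-\xi(z)\cdot(u-z))\]
satisfies $\E f\Theta\geq\tau^2$. For any $\phi$, write $u=y+y'+z$ in $\E\phi\Theta$. The factors other than $\phi$ split into $1$-bounded functions of two of the variables, so $|\E\phi\Theta|\leq\|\phi\|_{U^3}$ by three applications of Cauchy--Schwarz. Taking $\phi=\overline\Theta$ gives $\|\Theta\|_{U^3}\geq\tau^4$.

By Theorem \ref{thm:pfr}(1), $|\E\Theta e(-P)|\geq\theta=\tau^{O(1)}$ for a quadratic polynomial $P$. Write $P(y+z)=P(y)+P(z)-P(0)+y\cdot Mz$ with $M$ symmetric. For at least $\theta|G|/2$ elements $z\in Z$, the Fourier coefficient of $g\,e(-P)$ at $\xi(z)+Mz$ has modulus at least $\theta/2$. By Parseval there are at most $4/\theta^2$ such frequencies, and we take the most popular one.
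\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sauer}]
Repeatedly delete from $Z$ any non-empty set of measure less than $\zeta/(2(2m)^{k^2})$ on which a selection has a given joint pattern. At least measure $\zeta/2$ remains, so it suffices to make every pattern occur.

We prove this for the first $j$ values of $i$ by induction on $j$, for a set of any measure $\zeta'$ with fibres of measure at most a large power of $\zeta'/2m$. The case $j=0$ is trivial. Put $\theta=(\zeta'/2m)^{jk+2}$. For each point, take the least $l$ such that its fibre under $(f_{j1},\dots,f_{jl})$ has measure at most $\theta$. One value of $l$ occurs on a set of measure at least $\zeta'/m$.

Each fibre so obtained is one of at most two parts of a fibre of measure more than $\theta$, so there are at most $2/\theta$ of them. Those of measure less than $\theta\zeta'/4m$ have total measure at most $\zeta'/2m$. This leaves at least $(2m)^{jk+1}$ fibres, and we apply the inductive hypothesis in each. More than $(m+1)^k$ of them yield the same selection for $i<j$. By the Sauer--Shelah lemma, these fibres realize all patterns on some $k$ of $f_{j1},\dots,f_{jl}$.
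\end{proof}

\end{document}
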